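\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ex}{{\textstyle\bigwedge}}
\newcommand{\Lk}{\mathfrak{k}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Multiplicity-free super vector spaces]{A short proof of the classification of multiplicity-free super vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pecher's classification of the indecomposable super multiplicity-free representations with nonzero even and odd part. It does not use the classification of the purely even or the purely odd ones.
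\end{abstract}

\maketitle

\section{Introduction}

Many fundamental theorems of classical invariant theory can be derived from the fact that some symmetric or exterior algebra is multiplicity-free (MF), that is, contains no irreducible module twice. This point of view is due to Howe~\cite{Ho}. The modules with an MF symmetric algebra were determined by Kac~\cite{Ka}, Benson and Ratcliff~\cite{BR} and Leahy~\cite{Le}, and those with an MF exterior algebra by Howe~\cite{Ho} and Pecher~\cite{Pe1}.

The two problems have a common generalization. Let $G$ be a connected semisimple complex group and $V=V_0\boxplus V_1$ a finite dimensional $G$-module with even part $V_0$ and odd part $V_1$. It is called \emph{proper} if both parts are nonzero. Decompose
\[ V_0=U_1\oplus\dots\oplus U_k,\qquad V_1=W_1\oplus\dots\oplus W_l \]
into irreducible modules, which we call the \emph{summands} of $V$.

\begin{definition}
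$(G,V)$ is super MF if each of the components
\begin{equation}\label{eq:component}
S^{i_1}U_1\otimes\dots\otimes S^{i_k}U_k\otimes\Ex^{j_1}W_1\otimes\dots\otimes\Ex^{j_l}W_l
\end{equation}
of $S(V_0)\otimes\Ex(V_1)$ is an MF module for $G$.
\end{definition}

The proper super MF spaces were classified by Pecher~\cite{Pe2}. His proof, the only one we know of, starts from the even and odd classifications quoted above and tests combinations of their entries. For simple groups alone there are more than forty pairs to examine, among them spin modules and modules of exceptional groups. To show that the surviving spaces are super MF, he uses universal characters and their modification rules.

The proof given here needs neither those classifications nor universal characters. It rests on three observations.
\begin{enumerate}
\item The adjoint representation produces multiplicities unless an indecomposable $V$ has just two summands, with a single simple factor acting on both (Proposition~\ref{prop:links}).
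\item The exterior powers of the odd summand stay MF under a Levi subgroup determined by the even summand. So the first observation can be applied again, to that subgroup (Corollary~\ref{cor:levi}).
\item The exterior algebra of any nontrivial module of a simple group has a positive multiple of each fundamental weight as a highest weight. This forces an even summand with fundamental highest weight to be the defining module of $\SL_n$ or $\Sp_{2n}$ (Lemma~\ref{lem:fund}).
\end{enumerate}

Several ingredients have earlier sources. From~\cite{Pe2} we keep the applications of the Pieri rule in Lemma~\ref{lem:pieri}, the reduction to the Clebsch--Gordan rule in Lemma~\ref{lem:sl2}, and three explicit multiplicities in type $A$ (Lemma~\ref{lem:SL} and Section~\ref{sec:three}). That one may dualize a summand or delete a tensor factor is also in~\cite{Pe2}; we reprove what we need. Levi subgroups and Dynkin subdiagrams are basic tools in Stembridge's work on MF tensor products~\cite{St}. Borel-stable subspaces are used in~\cite{Ho} to find constituents of exterior powers, and the use of the Casimir operator to detect the Cartan square goes back to Kostant.

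Section~\ref{sec:prelim} collects facts on tensor products. Section~\ref{sec:results} states the theorem and proves the first two observations. In Section~\ref{sec:decomp} we check that the listed modules are super MF. Sections~\ref{sec:simple}--\ref{sec:three} show that there are no others.

\section{Preliminaries}\label{sec:prelim}

Fix a maximal torus $T$ in a Borel subgroup of $G$. For a simple root $\alpha$, let $e_\alpha,f_\alpha$ be the Chevalley generators and $\omega_\alpha$ the fundamental weight. We write $V(\lambda)$ for the irreducible module of highest weight $\lambda$, and $V(\lambda^*)$ for its dual. For a partition $\pi$ let $S_\pi$ be the Schur functor, and put $\{\pi\}=S_\pi\CC^n$. Distinct partitions of the same size with at most $n$ rows give non-isomorphic $\SL_n$-modules.

We use textbook facts on root systems and classical groups~\cite{GW}, including Weyl's dimension formula, the Pieri rules, the branching rule from $\GL_n$ to $\GL_{n-1}$, and the decompositions
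\begin{gather}
S^k(X\otimes Y)=\bigoplus_{|\pi|=k}S_\pi X\otimes S_\pi Y,\qquad
\Ex^k(X\otimes Y)=\bigoplus_{|\pi|=k}S_\pi X\otimes S_{\pi^t}Y,\label{eq:cauchy}\\
S^k(S^2\CC^n)=\bigoplus_{|\pi|=k}\{2\pi_1,2\pi_2,\dots\}.\label{eq:S2}
\end{gather}
The only other result we quote is the following formula from~\cite{PRV}.

\begin{prop}[Kostant, Parthasarathy--Ranga Rao--Varadarajan]\label{prop:PRV}
Let $M$ be a $G$-module with weight spaces $M_\nu$. If $\kappa$ and $\kappa+\nu$ are dominant, the multiplicity of $V(\kappa+\nu)$ in $V(\kappa)\otimes M$ is the dimension of
\[ \{w\in M_\nu:\ e_\alpha^{\langle\kappa,\alpha^\vee\rangle+1}w=0\text{ for all simple }\alpha\}. \]
\end{prop}

Let $L_\lambda\supset T$ be the Levi subgroup whose simple roots are those orthogonal to the dominant weight $\lambda$.

\begin{corollary}\label{cor:stable}
$M$ is MF under $L_\lambda$ if and only if $V(k\lambda)\otimes M$ is MF for all $k\ge0$.
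\end{corollary}

\begin{proof}
For $\kappa=k\lambda$, the space in Proposition~\ref{prop:PRV} consists of $L_\lambda$-highest vectors of weight $\nu$. Conversely, if there are such vectors and $k$ is large, then $k\lambda+\nu$ is dominant and the space contains all of them.
\end{proof}

For irreducible modules of a simple group, the next lemma also follows from two identities of Coquereaux and Zuber~\cite[Propositions 1 and 2]{CZ}. We prove it by Gelfand's trick.

\begin{lemma}\label{lem:dual}
If $M\otimes N$ is MF, then so is $M\otimes N^*$. In particular, a super MF space stays super MF when a summand is replaced by its dual.
\end{lemma}

\begin{proof}
Every module $X$ has a basis of weight vectors in which each $f_\alpha$ is the transpose of $e_\alpha$: take an orthonormal basis for a contravariant form. In such a basis, transposition is an anti-automorphism of $\End_G(X)$. We claim that it is the identity exactly when $X$ is MF. If it is the identity, then $\End_G(X)$ is commutative, so $X$ is MF. If $X$ is MF, then $\End_G(X)$ is spanned by projections $p$. As $T$ acts diagonally, the images of $p$ and $p^t$ have the same character, and hence $p^t=p$.

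Bases of this kind for $M$ and $N$ induce such bases for $M\otimes N$ and $M\otimes N^*$. The map $b\mapsto b^t$ is a $G$-isomorphism $\End(N)\to\End(N^*)$. So $a\otimes b\mapsto a\otimes b^t$ is a bijection $\End_G(M\otimes N)\to\End_G(M\otimes N^*)$, and it commutes with transposition.
\end{proof}

The classical groups will enter through the following lemma. It is a variant of well-known results on modules with irreducible symmetric or exterior powers (compare~\cite{KW}).

\begin{lemma}\label{lem:recog}
Let $X=V(\lambda)$ with $\lambda\ne0$.
\begin{itemize}
\item[\rm a)] If $S^{c+1}X\otimes V(c\lambda)$ is MF for some $c\ge1$, then $G$ acts on $X$ as $\SL(X)$ or $\Sp(X)$.
\item[\rm b)] If $\Ex^2X\otimes X$ is MF, then $\Ex^2X$ is irreducible.
\item[\rm c)] If $\Ex^kX\otimes X$ is MF for all $k\ge1$, then $G$ acts on $X$ as $\SL(X)$, or as $\SO(X)$ with $\dim X$ odd.
\end{itemize}
\end{lemma}

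\begin{proof}
If $M\otimes N$ is MF and $Y$ is irreducible, then $\Hom_G(N\otimes Y,M)=\Hom_G(Y,M\otimes N^*)$ has dimension at most one by Lemma~\ref{lem:dual}. Therefore
\begin{equation}\label{eq:image}
\text{every nonzero $G$-map $N\otimes Y\to M$ has irreducible image.}
\end{equation}

a) Let $v$ be a highest and $u$ a lowest weight vector of $X$. By~\eqref{eq:image}, the multiplication $V(c\lambda)\otimes X\to S^{c+1}X$ has image $V((c+1)\lambda)$. So the symmetric tensor $v^cu$ lies in $V((c+1)\lambda)\subset V(2\lambda)\otimes X^{\otimes(c-1)}$. Contract the last $c-1$ factors with a linear form that is $1$ on $v$ and $0$ on $u$. This gives
\[ s=v\otimes u+u\otimes v\in V(2\lambda). \]

Let $\Omega=\sum x_a\otimes x_a$, where $(x_a)$ is an orthonormal basis of the Lie algebra for the Killing form. It acts on $V(2\lambda)$ by the scalar $(\lambda,\lambda)$. Write $\Omega$ as its Cartan part plus $\sum_\beta e_\beta\otimes e_{-\beta}$, summed over all roots, and consider the coefficient of $v\otimes u$ in $\Omega s$. The Cartan part contributes $-(\lambda,\lambda^*)\le0$. So some $e_\beta\otimes e_{-\beta}$ contributes too, which means that $\lambda+\lambda^*=\beta$ is a root.

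A dominant root is a fundamental weight, except for $\omega_1+\omega_r$ in type $A_r$ and $2\omega_1$ in type $C_r$. The claim follows.

b) Apply~\eqref{eq:image} to $X\otimes X\to\Ex^2X$.

c) By~\eqref{eq:image} for $X\otimes\Ex^{k-1}X\to\Ex^kX$ and induction, all nonzero $\Ex^kX$ are irreducible. If $X$ is symplectic, then $\Ex^2X$ contains an invariant, so $\dim X=2$. If $X$ is orthogonal, then $\Ex^2X=\mathfrak{so}(X)$ must equal the image of the Lie algebra of $G$. In this case $\dim X$ is odd, since otherwise the middle exterior power splits.

Now assume that $X$ is not self-dual. By~\eqref{eq:cauchy} for $k=2$, only one simple factor acts on $X$. It is simply laced, of rank at least two. Choose weight vectors $u_1,u_2,\dots$ that span a full Borel-stable flag, with weights $\nu_1,\nu_2,\dots$. Each difference $\beta_k=\nu_k-\nu_{k+1}$ is a simple root, because otherwise $u_1\wedge\dots\wedge u_{k-1}\wedge u_{k+1}$ would be a second highest weight vector in $\Ex^kX$. Comparing heights, we see that for a simple root $\delta$, the difference $\nu_k-\delta$ is a weight only if $\delta=\beta_k$. In particular, $\langle\nu_k,\delta^\vee\rangle>0$ implies $\delta=\beta_k$.

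Thus $\nu_1=a\omega_{\beta_1}$. A neighbour $\delta$ of $\beta_1$ satisfies $\langle\nu_2,\delta^\vee\rangle=1$, so it equals $\beta_2$. Then $\nu_2-\beta_1$ is not a weight, and $a=1$. Inductively,
\[ \nu_{k+1}=-\omega_{\beta_k}+\sum\omega_\delta, \]
where $\delta$ runs over the neighbours of $\beta_k$ other than $\beta_{k-1}$, and any such $\delta$ equals $\beta_{k+1}$. So the Dynkin diagram is a path starting at $\beta_1$, and $G$ acts as $\SL(X)$.
\end{proof}

\section{Results}\label{sec:results}

Two representations are \emph{geometrically equivalent} if a parity preserving linear isomorphism identifies the images of the two groups. The super MF property depends only on this image. We may therefore pass to the simply connected cover of $G$, and we always assume that every simple factor acts nontrivially. A representation is \emph{decomposable} if it is equivalent to some $(G_1\times G_2,V'\oplus V'')$, where $V'$ and $V''$ are nonzero modules for $G_1$ and $G_2$ respectively.

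\begin{theorem}[Pecher]\label{thm:main}
Up to geometric equivalence and the replacement of summands by their duals, the indecomposable proper super MF spaces are exactly the following. In particular, $G$ has at most three simple factors.
\[
\begin{array}{|l|l|l|l|}\hline
 & G & V_0 & V_1\\ \hline
\mathrm{a1} & \SL_n & \CC^n & \CC^n\\
\mathrm{a2} & \SL_2 & \CC^2 & S^2\CC^2\\
\mathrm{a3} & \SL_4 & \CC^4 & \Ex^2\CC^4\\
\mathrm{a4} & \SL_n & S^2\CC^n & \CC^n\\
\mathrm{a5} & \Sp_4 & \CC^4 & \Ex^2_0\CC^4\\ \hline
\mathrm{b1} & \SL_n\times\SL_m & \CC^n & \CC^n\otimes\CC^m\\
\mathrm{b2} & \SL_2\times\SO_{2m+1} & \CC^2 & \CC^2\otimes\CC^{2m+1}\\
\mathrm{b3} & \SL_n\times\SL_m & \CC^n\otimes\CC^m & \CC^n\\
\mathrm{b4} & \SL_2\times\SL_n & \CC^2\otimes\CC^n & S^2\CC^2\\
\mathrm{b5} & \SL_2\times\Sp_{2n} & \CC^2\otimes\CC^{2n} & \CC^2\\
\mathrm{b6} & \SL_2\times\Sp_{2n} & \CC^2\otimes\CC^{2n} & S^2\CC^2\\ \hline
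\mathrm{c1} & \SL_n\times\SL_2\times\SL_m & \CC^n\otimes\CC^2 & \CC^2\otimes\CC^m\\
\mathrm{c2} & \Sp_{2n}\times\SL_2\times\SL_m & \CC^{2n}\otimes\CC^2 & \CC^2\otimes\CC^m\\
\mathrm{c3} & \SL_n\times\SL_2\times\SO_{2m+1} & \CC^n\otimes\CC^2 & \CC^2\otimes\CC^{2m+1}\\
\mathrm{c4} & \Sp_{2n}\times\SL_2\times\SO_{2m+1} & \CC^{2n}\otimes\CC^2 & \CC^2\otimes\CC^{2m+1}\\ \hline
\end{array}
\]
Here $n,m\ge2$, except that $m=1$ is allowed for $\SO_{2m+1}$. The factor that acts on both parts is the first one in {\rm b1--b6} and the middle one in {\rm c1--c4}.
\end{theorem}

We first determine how the simple factors can be distributed over the summands.

\begin{prop}\label{prop:links}
Let $(G,V)$ be super MF, not necessarily proper.
\begin{itemize}
\item[\rm a)] A simple factor acts nontrivially on at most two summands.
\item[\rm b)] For each summand $X$, at most one simple factor acts nontrivially on both $X$ and $V/X$.
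\end{itemize}
\end{prop}

\begin{proof}
a) Let $(x_a)$ be an orthonormal basis of a simple ideal $\Lk$ that acts nontrivially on three summands. Their tensor product is a component~\eqref{eq:component}. It has the $G$-endomorphisms $\sum x_a\otimes x_a\otimes1$ and $\sum x_b\otimes1\otimes x_b$. Their commutator $\sum[x_a,x_b]\otimes x_a\otimes x_b$ is nonzero, because $\Lk$ is nonabelian and acts faithfully on each of the three summands. So the component is not MF.

b) Suppose that there are two such simple ideals $\Lk_1,\Lk_2$. Write $G=G_1\times G_2$ and $X=X_1\otimes X_2$ so that $\Lk_i$ belongs to $G_i$. For $x\in\Lk_i$, the operator $x\otimes1-1\otimes x$ maps $S^2X_i$ to $\Ex^2X_i$, and this map is nonzero unless $x$ acts as a scalar. Hence the self-dual module $\Lk_i$ occurs in $\Hom(S^2X_i,\Ex^2X_i)$ and in its dual $\Hom(\Ex^2X_i,S^2X_i)$. Both $S^2X$ and $\Ex^2X$ have the form $M\oplus M'$ with
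\[ M=S^2X_1\otimes R,\qquad M'=\Ex^2X_1\otimes R',\qquad \{R,R'\}=\{S^2X_2,\Ex^2X_2\}. \]
In either case $\Hom(M,M')$ contains the irreducible self-dual module $\Lk_1\otimes\Lk_2$.

Let $N$ be the tensor product of all other summands. The $G$-map $\Lk_1\otimes\Lk_2\to\End(N)$, $x\otimes y\mapsto xy$, is nonzero: let suitable Cartan elements act on the product of the highest weight vectors. It follows that
\[ \Hom_G(M\otimes N,M'\otimes N)=\bigl(\Hom(M,M')\otimes\End(N)\bigr)^G\ne0. \]
So the component $(M\oplus M')\otimes N$ is not MF.
\end{proof}

\begin{corollary}\label{cor:form}
An indecomposable proper super MF space has the form
\begin{equation}\label{eq:form}
G=H\times G'\times G'',\qquad V=(A\otimes E)\boxplus(B\otimes F).
\end{equation}
Here $A$ and $B$ are nontrivial irreducible modules of a simple group $H$, while $E$ and $F$ are irreducible modules of the possibly trivial groups $G'$ and $G''$. The space stays super MF if $E$ or $F$ is replaced by $\CC$.
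\end{corollary}

\begin{proof}
Join two summands if some simple factor acts nontrivially on both. The resulting graph is connected, and by Proposition~\ref{prop:links} each vertex has at most one neighbour. So there are two summands, one even and one odd, and by part b) they share exactly one simple factor. The last claim follows from $S^kA\otimes S^kE\subset S^k(A\otimes E)$ and $\Ex^lB\otimes S^lF\subset\Ex^l(B\otimes F)$.
\end{proof}

From now on we use the notation~\eqref{eq:form}. We put $U=A\otimes E$ and $W=B\otimes F$, let $\lambda$ be the highest weight of $A$, and let $L=L_\lambda\subset H$.

\begin{corollary}\label{cor:levi}
If \eqref{eq:form} is super MF, then each $\Ex^lW$ is MF under $L\times G''$. Moreover, $W$ is a purely odd super MF space for $[L,L]\times G''$.
\end{corollary}

\begin{proof}
We may take $E=\CC$. Since $V(k\lambda)\subset S^kA$, the first claim follows from Corollary~\ref{cor:stable}. Now decompose $W$ into irreducible $L\times G''$-modules. Each resulting component~\eqref{eq:component} lies in some $\Ex^lW$, and the centre of $L$ acts on it by scalars. So it is MF under $[L,L]\times G''$.
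\end{proof}

\section{Decompositions of super MF modules}\label{sec:decomp}

The spaces in Theorem~\ref{thm:main} are indecomposable, since a simple factor acts on both summands. We show that they are super MF.

\begin{lemma}\label{lem:pieri}
The spaces {\rm a1, a4, b1, b3} are super MF.
\end{lemma}

\begin{proof}
By~\eqref{eq:cauchy}, the components of b1 and b3 are
\[ \bigoplus_{|\pi|=l}(\{k\}\otimes\{\pi\})\otimes S_{\pi^t}\CC^m
\quad\text{and}\quad
\bigoplus_{|\pi|=k}(\{\pi\}\otimes\{1^l\})\otimes S_\pi\CC^m. \]
Each term is MF by the Pieri rule, and $\SL_m$ separates the terms. Taking $m=1$ gives a1. For a4 use~\eqref{eq:S2}. A constituent of $\{2\pi\}\otimes\{1^l\}$ arises by adding at most one box to each row of $2\pi$, so it determines $\pi$.
\end{proof}

\begin{lemma}\label{lem:orth}
Let $1\le a\le d/2$, where $d$ is odd or $d=2a$. Then each $\Ex^b\CC^d$ is MF under the Levi subgroup $\GL_a\times\SO_{d-2a}$ of $\SO_d$. In particular, {\rm a2, a3, a5} are super MF.
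\end{lemma}

\begin{proof}
We have
\[ \Ex^b\CC^d=\bigoplus_{i+j+r=b}\Ex^i\CC^a\otimes(\Ex^j\CC^a)^*\otimes\Ex^r\CC^{d-2a}, \]
and each term is MF by the Pieri rule. The centre of $\GL_a$ determines $i-j$, and hence the parity of $r$. For $r$ of fixed parity, the nonzero modules $\Ex^r\CC^{d-2a}$ are irreducible and pairwise non-isomorphic. So a constituent determines $(i,j,r)$.

In a2, a5 and a3 we have $H=\Spin_d$ and $B=\CC^d$ with $d=3,5,6$, and $A$ is a spin or half-spin module. Here $S^kA=V(k\lambda)$, and $L$ acts on $B$ as $\GL_{\lfloor d/2\rfloor}$. Apply Corollary~\ref{cor:stable}.
\end{proof}

\begin{lemma}\label{lem:sl2}
The spaces {\rm b2, b4--b6} and {\rm c1--c4} are super MF.
\end{lemma}

\begin{proof}
In these cases $H=\SL_2$. We claim that $S^aE\otimes S^bE$ and $\Ex^aF\otimes\Ex^bF$ are MF for all $a,b$. For trivial and special linear groups this is the Pieri rule. For the other groups we use Corollary~\ref{cor:stable}.

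For $\Sp_{2n}$ we have $S^aE=V(a\omega_1)$. Under $\CC^*\times\Sp_{2n-2}$, the module $S^bE$ is the sum over $i+j+r=b$ of the modules $S^r\CC^{2n-2}$ with $\CC^*$-weight $i-j$. These are irreducible and pairwise non-isomorphic. For $\SO_{2m+1}$ we may assume $1\le a\le m$. Then $\Ex^aF$ is irreducible, the Levi subgroup of its highest weight is $\GL_a\times\SO_{2m+1-2a}$, and Lemma~\ref{lem:orth} applies. This proves the claim.

Write $S^kU=\bigoplus_iS^i\CC^2\otimes E_i$ and $\Ex^lW=\bigoplus_jS^j\CC^2\otimes F_j$. Passing to the $\SL_2$-weight space of weight $0$ or $1$, according to the parity of $k$, we find
\[ \bigoplus_iE_i\cong S^{\lceil k/2\rceil}E\otimes S^{\lfloor k/2\rfloor}E. \]
So $\bigoplus E_i$ is MF. If $B=\CC^2$, the same argument with exterior powers shows that $\bigoplus F_j$ is MF. This also holds for $W=S^2\CC^2$, whose nonzero exterior powers are irreducible. Since each $S^i\CC^2\otimes S^j\CC^2$ is MF, so is $S^kU\otimes\Ex^lW$.
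\end{proof}

\section{Representations of simple groups}\label{sec:simple}

For the rest of the paper, \eqref{eq:form} is assumed to be super MF. Then so is $(H,A\boxplus B)$, and we show in this section that it is one of a1--a5. By Lemma~\ref{lem:dual}, we may dualize either summand whenever convenient.

We start with the usual dimension bound for spherical modules. For a set $J$ of simple roots, let $G_J$ be the corresponding semisimple subgroup and $N_J$ the number of its positive roots. Let $X=V(\kappa)$, and let $X_J$ be the irreducible $G_J$-module generated by its highest weight vector. If all $S^kX$ are MF, then
\begin{equation}\label{eq:bound}
\dim X_J\le1+|J|+N_J.
\end{equation}
Indeed, $e_\delta X_J=0$ for $\delta\notin J$. So a $G_J$-highest vector of $S^kX_J$ is $G$-highest. Its weight lies in $k\kappa-\mathbb ZJ$ and is thus determined by its restriction to $G_J$. Hence $S^kX_J$ is MF. It therefore has $O(k^{|J|})$ constituents, each of dimension $O(k^{N_J})$ by Weyl's formula. As $\dim S^kX_J$ grows like $k^{\dim X_J-1}$, the bound follows.

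The next lemma is a small part of Kac's theorem~\cite{Ka}.

\begin{lemma}\label{lem:nonfund}
If $\lambda$ is not fundamental, then $H=\SL_n$ and $A$ is $S^2\CC^n$ or its dual.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ involves both $\omega_\alpha$ and $\omega_\beta$, where $\alpha\ne\beta$. Let $J$ be the path from $\alpha$ to $\beta$, with $r$ nodes. By Weyl's formula, $\dim A_J$ is at least the dimension of the $G_J$-module of highest weight $\omega_\alpha+\omega_\beta$. In type $A_r$ this is the adjoint module, of dimension $r+2N_J$. In types $B_r$ or $C_r$, $F_4$ and $G_2$, the Weyl orbit of that weight has $2^rr$, $144$ and $12$ elements, while the bounds are $1+r+r^2$, $29$ and $9$. Each case contradicts~\eqref{eq:bound}.

So $\lambda=a\omega_\alpha$, and $J=\{\alpha\}$ gives $a=2$. Suppose that $\alpha$ is not an end node of a diagram of type $A$. Then either $H=G_2$, or $\alpha$ is the first node of a subdiagram of type $B_r$ or $C_r$ $(r\ge2)$ or $D_r$ $(r\ge3)$. To find it, walk from $\alpha$ across the multiple bond if there is one. If there is none, take $\alpha$ and two of its neighbours, or, for an end node, the path to the branch node together with all neighbours of the branch node.

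Let $J$ be this subdiagram, or the whole diagram for $G_2$. Then $A_J$ is the Cartan square of the defining module of an orthogonal or symplectic group, or a $G_2$-module of dimension $27$ or $77$. In each case $\dim A_J\ge\dim G_J=|J|+2N_J$, contrary to~\eqref{eq:bound}.
\end{proof}

\begin{lemma}\label{lem:S2}
If $H=\SL_n$ and $A=S^2\CC^n$, then $E=F=\CC$, and $B$ is $\CC^n$ or its dual.
\end{lemma}

\begin{proof}
Let $\alpha$ be the first simple root of $H$. If $E\ne\CC$, choose a simple root $\beta$ of $G'$ that is not orthogonal to the highest weight of $E$. For $J=\{\alpha,\beta\}$ we get $\dim U_J\ge6$, contrary to~\eqref{eq:bound}. So $E=\CC$.

We claim that $f=f_\alpha$ satisfies $f^2=0$ on every $\Ex^lW$. Let $J$ now consist of all simple roots of $G$ orthogonal to $\alpha$, so that $f$ commutes with $G_J$. If the claim fails, there is a $G_J$-highest vector $w\in\Ex^lW$, of $T$-weight $\nu$ say, with $f^2w\ne0$. Then $f^2w$ is $G_J$-highest of weight $\nu-2\alpha$. By~\eqref{eq:S2}, both $\kappa=(2p,2q)$ and $\kappa+2\alpha=(2p+2,2q-2)$ are highest weights of $S^{p+q}A$. Take $q$ and $p-q$ large. Proposition~\ref{prop:PRV}, applied to $w$ and to $f^2w$, shows that $V(\kappa+\nu)$ occurs both in $V(\kappa)\otimes\Ex^lW$ and in $V(\kappa+2\alpha)\otimes\Ex^lW$. This contradiction proves the claim.

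The cases $l=1,2$ give $fw\wedge fw'=0$ for all $w,w'\in W$. So $f$ has rank one on $W$, and so has the highest root vector $e_\theta$ of $H$, which is conjugate to $f$. Write $e_\theta=w\otimes\xi\in W\otimes W^*$. The line $\CC e_\theta$ is Borel-stable, so $w$ and $\xi$ are highest weight vectors. Thus the highest weight $\mu$ of $W$ satisfies $\mu+\mu^*=\theta=\omega_1+\omega_{n-1}$, and $\mu$ is $\omega_1$ or $\omega_{n-1}$.
\end{proof}

\begin{lemma}\label{lem:fund}
If $\lambda$ is fundamental, then $H=\SL(A)$ or $H=\Sp(A)$.
\end{lemma}

\begin{proof}
Let $\lambda=\omega_\alpha$, and let $z$ be the corresponding fundamental coweight. As $z$ is nonzero and traceless on $B$, its largest eigenvalue is positive. The eigenspace $B'$ of this eigenvalue is stable under the maximal parabolic subgroup attached to $\alpha$. With $r=\dim B'$, the line $\Ex^rB'$ is therefore a highest weight line of weight $c\lambda$ for some integer $c\ge1$. So $V(c\lambda)\subset\Ex^rB$. Hence $S^{c+1}A\otimes V(c\lambda)$ is MF, and Lemma~\ref{lem:recog}a) applies.
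\end{proof}

It remains to find $B=V(\mu)$ when $A$ is a defining module. We write $\mu$ as a partition.

\begin{lemma}\label{lem:SL}
Let $H=\SL_n$ with $n\ge3$, and $A=\CC^n$. Then $B$ is $\CC^n$ or its dual, or $n=4$ and $B=\Ex^2\CC^4$.
\end{lemma}

\begin{proof}
The summands of $B$ under $[L,L]=\SL_{n-1}$ are indexed by the sequences $\nu$ with $\mu_1\ge\nu_1\ge\mu_2\ge\dots\ge\nu_{n-1}\ge\mu_n$. At most one of them is trivial, because a constant $\nu$ has all entries equal to $\mu_2$. At most two are nontrivial, by Corollary~\ref{cor:levi} and Proposition~\ref{prop:links}a). So $\prod_i(\mu_i-\mu_{i+1}+1)\le3$, and $\mu$ is $\omega_i$ or $2\omega_i$. In the second case some $\nu$ must be constant, which forces $i\in\{1,n-1\}$. Up to duality, two families remain to be excluded. Let $x_1,\dots,x_n$ be the standard basis of $\CC^n$.

Let $B=S^2\CC^n$. The vectors $x_1^2\wedge x_1x_2\wedge x_1x_3$ and $x_1^2\wedge x_1x_2\wedge x_2^2$ generate $\{4,1,1\}$ and $\{3,3\}$ in $\Ex^3B$. By the Pieri rule, $S^2A\otimes\Ex^3B$ contains $\{4,3,1\}$ twice.

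Let $B=\Ex^i\CC^n$ with $n\ge5$ and $2\le i\le n/2$, so that $i+3\le n$. Put $[ab]=x_1\wedge\dots\wedge x_{i-2}\wedge x_{i-2+a}\wedge x_{i-2+b}$. The vectors $[12],[13],[14],[23]$, together with either $[15]$ or $[24]$, span a Borel-stable subspace. So $\Ex^5B$ contains $\{5^{i-2},4,2,2,1,1\}$ and $\{5^{i-2},3,3,2,2\}$. By the Pieri rule, $S^2A\otimes\Ex^5B$ contains $\{5^{i-2},4,3,2,2,1\}$ twice.
\end{proof}

\begin{lemma}\label{lem:Sp}
Let $H=\Sp_{2m}$ with $m\ge1$, and $A=\CC^{2m}$. Then either $m=1$ and $B$ is $\CC^2$ or $S^2\CC^2$, or $m=2$ and $B=\Ex^2_0\CC^4$.
\end{lemma}

\begin{proof}
Here $L=\CC^*\times\Sp_{2m-2}$. Let $B=\bigoplus B_j$ be the grading by $\CC^*$-weights. The invariant bilinear form on $B$ identifies $B_{-j}$ with $B_j^*$. By Corollary~\ref{cor:levi}, the submodule
\begin{equation}\label{eq:zero}
\Ex^2B_0\oplus\bigoplus_{j>0}\End(B_j)\subset\Ex^2B
\end{equation}
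is MF under $\Sp_{2m-2}$. Each nonzero $\End(B_j)$ contains an invariant, so $B_j\ne0$ for only one $j>0$. This settles the case $m=1$.

Let $m\ge2$. Since $\mu$ and $\mu-\varepsilon_1-\varepsilon_2$ are weights of $B$, we get $\mu_1=1$. So $B=\Ex_0^i\CC^{2m}$ with $1\le i\le m$. From the character identity $\Ex_0^i=\Ex^i-\Ex^{i-2}$ we obtain
\[ B_1=\Ex_0^{i-1}\CC^{2m-2},\qquad B_0=\Ex_0^i\CC^{2m-2}\oplus\Ex_0^{i-2}\CC^{2m-2}\ne0, \]
where terms with exponent outside $[0,m-1]$ are zero.

If $i$ is odd, then $B_0$ is symplectic, and $\Ex^2B_0$ gives a second invariant in~\eqref{eq:zero}. So $i$ is even. Then $B_1$ is nontrivial, and $\End(B_1)$ contains the adjoint module of $\Sp_{2m-2}$. Hence $\Ex^2B_0=\mathfrak{so}(B_0)$ does not contain it. This means that $\Sp_{2m-2}$ acts trivially on $B_0$, so $i=m=2$.
\end{proof}

Lemmas~\ref{lem:nonfund}--\ref{lem:Sp} show that $(H,A\boxplus B)$ is one of a1--a5, and that $E=F=\CC$ in case a4.

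\section{Representations of groups with two simple factors}\label{sec:two}

Next suppose that exactly one of $E$ and $F$ is nontrivial. It will turn out that the group acting on it is simple. We use repeatedly that, in an MF module for $G$, the multiplicity space of an irreducible $H$-module is MF under $G'\times G''$. These spaces are read off from~\eqref{eq:cauchy} and the Pieri rule.

\begin{lemma}\label{lem:F}
If $E=\CC$ and $F\ne\CC$, then $V$ is {\rm b1} or {\rm b2}.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:levi}, Proposition~\ref{prop:links} applies to the action of $[L,L]\times G''$ on $B\otimes F$. In cases a2 and a5, $B$ splits into three $L$-modules, which contradicts part a). In case a3 there are the two summands $\CC^3\otimes F$ and $(\CC^3)^*\otimes F$, which contradicts part b). So $H=\SL_n$ and $A=B=\CC^n$.

For $k\ge1$, the multiplicity space of $\{k+1,1\}$ in $A\otimes\Ex^{k+1}W$ is
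\[ \Ex^{k+1}F\oplus S_{(2,1^{k-1})}F=\Ex^kF\otimes F. \]
By Lemma~\ref{lem:recog}c), $G''$ acts as $\SL(F)$ or as an odd orthogonal group. If $n\ge3$, the multiplicity space of $\{2,1,1\}$ in $A\otimes\Ex^3W$ is $S^3F\oplus S_{(2,1)}F=S^2F\otimes F$. Then Lemma~\ref{lem:recog}a) excludes the orthogonal group.
\end{proof}

\begin{lemma}\label{lem:E}
If $E\ne\CC$ and $F=\CC$, then $V$ is one of {\rm b3--b6}.
\end{lemma}

\begin{proof}
In cases a3 and a5, $\Ex^2B$ is the adjoint module of $H$, and $S_{(2,1)}A$ contains $M=V(\omega_1+\omega_2)$. By Proposition~\ref{prop:PRV} with $\nu=0$, the module $M$ occurs twice in $M\otimes\Ex^2B$. Since $S_{(2,1)}E\ne0$, it follows that $S^3U\otimes\Ex^2B$ is not MF. So we are in case a1 or a2.

Consider $S^3U\otimes B$. The multiplicity space of $\{3,1\}$ in case a1, and of $\{4,1\}$ in case a2, is $S^3E\oplus S_{(2,1)}E=S^2E\otimes E$. By Lemma~\ref{lem:recog}a), $G'$ acts as $\SL(E)$ or $\Sp(E)$. If $H=\SL_n$ with $n\ge3$, the multiplicity space of $\{2,1,1\}$ is $S_{(2,1)}E\oplus\Ex^3E=\Ex^2E\otimes E$. Then $\Ex^2E$ is irreducible by Lemma~\ref{lem:recog}b), so $G'$ acts as $\SL(E)$.
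\end{proof}

\section{Representations of groups with more than two simple factors}\label{sec:three}

Finally, let both $E$ and $F$ be nontrivial. By Corollary~\ref{cor:form} we may delete either of them and apply Lemmas~\ref{lem:F} and~\ref{lem:E}. This gives $H=\SL_n$ and $A=B=\CC^n$. It also shows that $G'$ acts as $\SL(E)$ or $\Sp(E)$, and that $G''$ acts as $\SL(F)$, or as $\SO(F)$ with $\dim F$ odd.

By~\eqref{eq:cauchy}, $S^3U\otimes\Ex^3W$ contains
\[ (\{2,1\}\otimes\{2,1\})\otimes S_{(2,1)}E\otimes S_{(2,1)}F. \]
For $n\ge3$ the first factor contains $\{3,2,1\}$ twice, by the Littlewood--Richardson rule. Hence $n=2$, and $V$ is one of c1--c4. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
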